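# Zhedanov's Algebra and the Double Affine Hecke Algebra of Type $(C_n^\vee,C_n)$ in Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$ an algebra $AW_n$ is defined by generators and four explicit families of relations. In its basic representation one generator becomes the $q$-difference operator for the Koornwinder polynomials. For multiplicatively independent $q,t$, it is proved that this representation is faithful, and that $AW_n$ is the spherical subalgebra of the double affine Hecke algebra (DAHA) of type $(C_n^\vee,C_n)$. An explicit finite set of values of $a,b,c,d$ is excluded, and such an exclusion is shown to be necessary. A central extension of $AW_n$ is then embedded in the DAHA. For $n=1$ this is Koornwinder's embedding of a central extension of $AW(3,Q_0)$.

## 1 Introduction

The algebra $AW(3)$ of Zhedanov [19] describes the relations between the Askey–Wilson operator and multiplication by $z+z^{-1}$. Koornwinder [6] showed that one further relation, fixing the value of the Casimir element, gives an algebra $AW(3,Q_0)$ which acts faithfully. His main theorem embeds a central extension of this algebra in the DAHA of type $(C_1^\vee,C_1)$. In [7] he identified $AW(3,Q_0)$ with the spherical subalgebra, and the central extension with the centralizer of $T_1$. He also mentioned higher rank as a possible direction. Oblomkov [12] had related the spherical subalgebra to cubic surfaces, and Terwilliger [17] later gave a universal version of the embedding. All this concerns rank one.

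In rank $n$ the Askey–Wilson polynomials are replaced by the Koornwinder polynomials [5], whose DAHA was introduced by Sahi [13] following Noumi [11]. Yoshida [18] conjectured that its spherical subalgebra is a quantized Coulomb branch. In type $A$, spherical DAHAs are quotients of the elliptic Hall algebra [15], which has a presentation by currents [14]. Jindal and Neguț [3] obtained surjections from doubled shuffle algebras onto Coulomb branches of quivers. For loop-free quivers with an involution, Lu, Wang and Weekes [8] and Shen, Su, Wang and Xiong [16] mapped current algebras to algebras of $q$-difference operators. These works construct homomorphisms. To our knowledge, no complete set of relations for the spherical DAHA of type $(C_n^\vee,C_n)$ was known for $n\ge2$.

The present paper gives such a set for every $n$, and so extends the embedding of [6] to arbitrary rank. The relations resemble those of [8, 14, 16], together with a truncation in the spirit of [4]. The main work is to prove that there are no others. Besides standard facts about the DAHA, we use one theorem of Neguț, Sala and Schiffmann [10], quoted in Section 3.

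Section 2 defines $AW_n$ and its basic representation. Section 3 treats the shuffle algebra which governs leading terms. Section 4 identifies the image of the basic representation with the spherical DAHA. Section 5 determines the kernel for all $a,b,c,d$, and proves that it vanishes outside a finite set of values. The main theorem is in Section 6, followed by a proof that exceptional values occur in every rank.

**Conventions.** Throughout, $q,t,a,b,c,d$ are nonzero complex numbers with
$$q^it^j\ne1\qquad\text{for all }(i,j)\in\mathbb Z^2\setminus\{(0,0)\}.\tag{1.1}$$
Fix $p=q^{1/2}$ and put $\alpha=t$, $\beta=q/t$. A number $u$ has *type* $(i,j)$ if $u^2=\alpha^i\beta^j$. Thus $p$ has type $(1,1)$. The following condition is assumed only where stated:
$$\begin{gathered}\text{none of }(a/p)^{\pm1},(b/p)^{\pm1},(c/p)^{\pm1},(d/p)^{\pm1}\text{ has a type }(I,J)\\ \text{with }I,J\ge1\text{ and }3\le I+J\le6n-3.\end{gathered}\tag{1.2}$$

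Let $W$ be the Weyl group of type $C_n$ and $\Lambda=\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]^W$. Put $x_{-i}=x_i^{-1}$. The *coordinates* of a point of $\operatorname{Spec}\Lambda$ are the $2n$ numbers $x_{\pm i}$. The shift $x_i\mapsto qx_i$ is denoted by $\tau_i$, so that $\tau_{-i}=\tau_i^{-1}$. We write $\chi(y)=y+y^{-1}$ and $L_m=\mathbb C[z_1^{\pm1},\dots,z_m^{\pm1}]$, and $\mathrm{Sym}_m$ is the symmetric part of $L_m$. The letter $\epsilon$ stands for $\pm1$.

## 2 The algebra $AW_n$

Put
$$N(\xi)=\prod_{i=1}^n(\xi-\chi(x_i)),\qquad \pi(y)=N(\chi(y)),\qquad P_r=\sum_{i=1}^n(x_i^r+x_i^{-r}),$$
$$\kappa(y)=(1-ay)(1-by)(1-cy)(1-dy),\qquad g(z,w)=\prod_{k=1}^3(w-q_kz),$$
where $(q_1,q_2,q_3)=(q,t^{-1},t/q)$. Define $\psi_r\in\Lambda$ by the expansion at $z=0$ of
$$\Psi(z)=g(1,1)\,\frac{\kappa(z/p)\,\kappa(1/(pz))}{z-z^{-1}}\,\frac{\pi(tz/p)\,\pi(pz/t)}{\pi(z/p)\,\pi(pz)}=\sum_{r\ge-3}\psi_rz^r.\tag{2.1}$$
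Set $\psi_r=0$ for $r<-3$. The form $\Psi(z)\,dz/z$ is invariant under $z\mapsto z^{-1}$.

Given elements $E_k$ ($k\in\mathbb Z$), define $E\langle h\rangle$ for $h\in\Lambda\otimes L_m$ by linearity and
$$E\langle fz_1^{k_1}\cdots z_m^{k_m}\rangle=fE_{k_1}\cdots E_{k_m}\qquad(f\in\Lambda).$$

**Definition 2.1.** $AW_n=AW_n(a,b,c,d)$ is the algebra generated by $\Lambda=\mathbb C[P_1,\dots,P_n]$ and elements $E_k$ ($k\in\mathbb Z$), with the following relations for $k,l\in\mathbb Z$ and $r\ge1$:
$$[E_k,P_r]=(p^r-p^{-r})(E_{k+r}-E_{k-r}),\tag{2.2}$$
$$E\langle z_1^k\,\pi(z_1/p)\rangle=\tfrac12\sum_{\epsilon}\epsilon^k\kappa(\epsilon/p)\,\pi(\epsilon t/p),\tag{2.3}$$
$$E\langle g(z_1,z_2)(z_1^kz_2^l+z_1^lz_2^k)\rangle=-\psi_{k-l}-\psi_{l-k},\tag{2.4}$$
$$\bigl[E_k,\,[E_{k+1},E_{k-1}]-\psi_{-1}\bigr]=0.\tag{2.5}$$

By (2.3), every $E_k$ is a left $\Lambda$-linear combination of $1,E_0,\dots,E_{2n-1}$. Relation (2.4) is equivalent to
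$$E\langle gf\rangle=-\operatorname{Res}_{z=0}\Psi(z)f(z,z^{-1})\frac{dz}z\qquad(f\in\Lambda\otimes\mathrm{Sym}_2).\tag{2.6}$$

For $i\in\{\pm1,\dots,\pm n\}$ put
$$A_i=\frac{\kappa(x_i)}{(1-x_i^2)(1-qx_i^2)}\prod_{j\ne\pm i}\frac{1-tx_ix_j}{1-x_ix_j},\qquad \phi_\epsilon=\frac{\kappa(\epsilon/p)\,\pi(\epsilon t/p)}{2\,\pi(\epsilon/p)},$$
where $j$ also runs over signed indices. Put $\eta=t^n/((1-t)(1-t/q))$.

We use $2n+2$ *letters*: the signed indices $i$ and two symbols $[\epsilon]$. Their data are
$$u_i=px_i,\quad \mathcal E_i=\eta^{-1}A_i\tau_i,\qquad u_{[\epsilon]}=\epsilon,\quad\mathcal E_{[\epsilon]}=\phi_\epsilon.$$
The letter *opposite* to $i$ is $-i$, and $[\epsilon]$ is opposite to itself. The *basic representation* $\rho$ lets $\Lambda$ act by multiplication and sends
$$E_k\longmapsto\sum_{\text{letters }i}u_i^k\,\mathcal E_i.\tag{2.7}$$
We will see in Section 4 that $\rho(E_0)$ is an affine function of Koornwinder's operator $\sum_iA_i(\tau_i-1)$. Writing its constant term by means of $\phi_{\pm1}$ goes back to van Diejen [1].

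Put
$$\omega(z,w)=\frac{g(w,z)}{z-w},\qquad \gamma(z,w)=\frac{\omega(z,w)}{\omega(w,z)}=-\frac{g(w,z)}{g(z,w)}.$$
The zeros of $\omega(z,w)$ are $z=qw$, $w=\alpha z$ and $w=\beta z$.

**Lemma 2.2.** *For distinct, non-opposite letters $i,j$,*
$$\mathcal E_i\mathcal E_j=\gamma(u_i,u_j)\,\mathcal E_j\mathcal E_i.\tag{2.8}$$
*For a signed index $i$,*
$$g(u_i,u_i^{-1})\,\mathcal E_i\mathcal E_{-i}=\operatorname{Res}_{z=u_i}\Psi\frac{dz}z,\qquad 2g(\epsilon,\epsilon)\,\phi_\epsilon^2=\operatorname{Res}_{z=\epsilon}\Psi\frac{dz}z,\tag{2.9}$$
$$\tau_i(\Psi(z))=\gamma(u_i,z)\,\gamma(u_i,z^{-1})\,\Psi(z).\tag{2.10}$$

*Proof.* Let $\varrho(r)=(1-r)(1-tr/q)/((1-r/q)(1-tr))$. The shift $\tau_i$ multiplies the coefficient of $\mathcal E_j$ by $\varrho(u_j/u_i)/\varrho(u_iu_j)$. Since $\varrho(r)/\varrho(r^{-1})=\gamma(1,r)$ and $\gamma(1,-1)=1$, this gives (2.8).

Put $\pi_i(y)=\pi(y)/(\chi(y)-\chi(x_i))$. Both sides of the first formula in (2.9) equal the value at $z=u_i$ of
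$$\frac{q(1-t)^2(1-t/q)^2}{t^2}\,\frac{z\,\kappa(z/p)\kappa(1/(pz))(1-z^2/t)(1-tz^2/q)}{(1-z^2/q)(1-z^2)^2}\,\frac{\pi_i(tz/p)\pi_i(pz/t)}{\pi_i(z/p)\pi_i(pz)}.$$
The second formula is immediate from (2.1). Finally, (2.10) follows from $\tau_i(\pi(y))/\pi(y)=(\chi(y)-\chi(qx_i))/(\chi(y)-\chi(x_i))$. ∎

Define the $\Lambda$-linear map $\Upsilon\colon\Lambda\otimes L_m\to\Lambda\otimes\mathrm{Sym}_m$ by
$$\Upsilon(h)=\sum_{w\in S_m}w\Bigl(h\prod_{k<l}\omega(z_k,z_l)\Bigr).$$

Substituting (2.7) in $E\langle h\rangle$ gives the sum of $h(z_1,\dots,z_m)\mathcal E_{i_1}\cdots\mathcal E_{i_m}$ over all words $(i_1,\dots,i_m)$. Here $z_k$ is $u_{i_k}$ after the shifts to its left have been applied. Call a word *reduced* if no two of its positions carry opposite letters.

**Lemma 2.3.** *The rearrangements of a reduced word together contribute*
$$\frac{\Upsilon(h)(z_1,\dots,z_m)}{\prod_{k<l}\omega(z_k,z_l)}\,\mathcal E_{i_1}\cdots\mathcal E_{i_m}.$$
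*In particular, let $\lambda$ be a partition of $m$ with at most $n$ parts. The coefficient of $\tau^\lambda=\prod_k\tau_k^{\lambda_k}$ is a nonzero function, independent of $h$, times the value of $\Upsilon(h)$ at the strings $u_k,qu_k,\dots,q^{\lambda_k-1}u_k$.*

*Proof.* By (2.8), the quotient $\mathcal E_{i_1}\cdots\mathcal E_{i_m}/\prod\omega(z_k,z_l)$ is the same for all rearrangements. An ordering of the $z_k$ that does not come from a word has some $qz$ before $z$. It contributes nothing to $\Upsilon(h)$, because $\omega(qz,z)=0$. ∎

The double commutator in (2.5) is $E\langle(z_1z_2z_3)^k\sigma\rangle$, where
$$\sigma(z_1,z_2,z_3)=\frac{z_2}{z_3}-\frac{z_3}{z_2}-\frac{z_1}{z_2}+\frac{z_2}{z_1}=\frac{(z_1+z_3)(z_2^2-z_1z_3)}{z_1z_2z_3}.$$
Clearing denominators, one verifies
$$\sigma(z,w,v)+\gamma(v,w)\sigma(z,v,w)+\gamma(v,z)\gamma(v,w)\sigma(v,z,w)=g(z,w)X(z,w,v),\tag{2.11}$$
where
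$$X(z,w,v)=-g(1,1)\,\frac{v(v^2-zw)(v+z)(v+w)}{zw\,g(v,z)\,g(v,w)}.$$
As $X$ is symmetric in $z,w$, the three terms of $\Upsilon(\sigma)$ with $z$ before $w$ cancel the other three. Thus $\Upsilon(\sigma)=0$. Also
$$X(z,z^{-1},v)=-z\bigl(\gamma(v,z)\gamma(v,z^{-1})-1\bigr)+O(z^4).\tag{2.12}$$
Indeed, with $\nu_\pm=1+\sum_kq_k^{\pm1}$, both sides equal $g(1,1)(v-v^{-1})z^2\bigl(1+(\nu_+v+\nu_-v^{-1})z\bigr)+O(z^4)$.

**Proposition 2.4.** *Formula (2.7) defines a homomorphism $\rho$ from $AW_n$ to the $W$-invariant $q$-difference operators.*

*Proof.* Relation (2.2) holds letter by letter. Relation (2.3) follows from $\pi(x_i)=0$.

In (2.6) the reduced words contribute zero, since $\Upsilon(gf)=0$. By (2.9), the other words contribute half the sum of the residues of $\Psi(z)f(z,z^{-1})\,dz/z$ on $\mathbb C^*$. The residues at $0$ and $\infty$ are equal, so (2.6) follows.

In the double commutator of (2.5), the reduced words again contribute zero. Words made only of symbols $[\epsilon]$ contribute zero, since $\sigma$ vanishes on $\{\pm1\}^3$. Words with letters $i,-i,[\epsilon]$ contribute zero by (2.8) and (2.11), since $X(z,z^{-1},\epsilon)=0$.

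The remaining words consist of an opposite pair and a signed index $j$. Put $v=u_j$, and let $R(z_0)$ be the residue at $z_0$ of $X(z,z^{-1},v)\Psi(z)\,dz/z$. By (2.8), (2.9) and (2.11), the contributions are $v^k\mathcal E_j$ multiplied on the left by the following factors.

- For $i\ne\pm j$, the three words with $i$ before $-i$ give $R(u_i)$.
- The words with letters $[\epsilon],[\epsilon],j$ give $\frac12R(\epsilon)$.
- The word $(j,-j,j)$ gives $R(v)$. Here the last two terms on the left of (2.11) cancel, since $\gamma(v,v)=-1$.
- The word $(-j,j,j)$ gives $R(q/v)$. Here those two terms vanish, since $\gamma(v,v/q)=0$.
- The word $(j,j,-j)$ gives $R(qv)$. Here only the third term has a pole, and (2.10) applies.

The poles of $X(z,z^{-1},v)$ at $z^{\pm1}=q_2v,\,q_3v$ are cancelled by zeros of $\Psi$. So the factors add up to half the sum of all residues on $\mathbb C^*$, which is $-R(0)$. By (2.12) and (2.10), $-R(0)=\tau_j(\psi_{-1})-\psi_{-1}$. Summing over $j$ gives $[\rho(E_k),\psi_{-1}]$. ∎

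## 3 The shuffle algebra

Regard $\bigoplus_mL_m$ as the tensor algebra of $L_1$. Let $\mathcal K_m$ and $\mathcal S_m$ be the kernel and image of $\Upsilon$ on $L_m$. Then $\Upsilon$ is an algebra homomorphism for the shuffle product
$$R*R'=\sum_{A\sqcup B}R(z_A)R'(z_B)\prod_{k\in A,\,l\in B}\omega(z_k,z_l).$$

Inclusions of $\mathrm{Sym}_m$-modules will be checked after completion at each multiset $y$ of $m$ nonzero numbers. Let $O$ be the completion of $\mathrm{Sym}_m$ at $y$. That of $L_m$ is the direct sum of rings $O_{\mathbf y}=\mathbb C[[\zeta_1,\dots,\zeta_m]]$, with $z_k=y_ke^{\zeta_k}$, over the distinct orderings $\mathbf y$ of $y$. If $G\subset S_m$ is the stabilizer of $\mathbf y$, then $O=O_{\mathbf y}^G$, and on $O_{\mathbf y}$ the sum defining $\Upsilon$ runs over $G$.

A *wheel* is a multiset $\{u,qu,\alpha u\}$ or $\{u,qu,\beta u\}$. Elements of $\mathcal S_m$ vanish when three variables form a wheel, since every ordering then produces a zero of $\omega$.

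**Lemma 3.1.** *We have $\mathcal K_2=g\,\mathrm{Sym}_2$ and $\mathcal K_3=Q+\sigma\mathcal C$. Here $Q=\mathcal K_2\otimes L_1+L_1\otimes\mathcal K_2$, and $\mathcal C$ is the algebra generated by $(z_1z_2z_3)^{\pm1}$ and the sums $D_r=\sum_k(z_k^r-z_k^{-r})$.*

*Proof.* The first statement holds because $g(z,w)$ and $g(w,z)$ are coprime.

Write $u\to u'$ if $g(u,u')=0$. Suppose $u'\ne u$ and $u'\not\to u$. Modulo $Q$, an element of a component with adjacent entries $(u',u)$ can be moved to the component with entries $(u,u')$. It acquires a factor, which is a local equation of $g=0$ if $u\to u'$ and a unit otherwise.

If $y$ is not a wheel, the arrows between its entries form no cycle. We can then move everything to one ordering in which all arrows point forward and equal entries are adjacent. There $\prod_{k<l}g(z_l,z_k)$ is a unit. The kernel of antisymmetrization over $G$ is spanned by the invariants of the simple transpositions in $G$. These correspond to elements of $Q$, so $\mathcal K_3=Q$ at $y$.

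Now let $y$ be a wheel $A\to B\to C\to A$. Put $\ell_1=\zeta_C-\zeta_A$, $\ell_2=\zeta_A-\zeta_B$, $\ell_3=\zeta_B-\zeta_C$. Modulo $Q$ only the three cyclic orderings are needed. Their components have generators $w_k$ with $\Upsilon(w_k)=\ell_k$. Each of the other three orderings can be moved in two ways, and this gives $\ell_kw_l\equiv\ell_lw_k$.

Since $\ell_1+\ell_2+\ell_3=0$, the module $\mathcal K_3/Q$ is generated by $w_1+w_2+w_3$ and is killed by each $\ell_k$. The element $\sigma\in\mathcal K_3$ does not vanish at the cyclic orderings, so it is also a generator.

It remains to show that $\mathcal C$ maps onto the coordinate ring of the two disjoint curves of wheels. This ring is finite and étale over $\mathbb C[(z_1z_2z_3)^{\pm1}]$, so it suffices that $\mathcal C$ separates points.

The $D_r$ determine the set $y^\circ=\{u\in y:u^{-1}\notin y\}$. If $|y^\circ|\ge2$, then $y^\circ$ and the product of the entries determine $y$. Otherwise (1.1) forces $y=\{v,u,u^{-1}\}$, with $y^\circ=\{v\}$, $u^2=q_k^{\pm1}$ and $v^2=(q_l/q_m)^{\pm1}$, where $\{k,l,m\}=\{1,2,3\}$. Then $v$ determines $k$, and the condition $v/u\in q^{\mathbb Z}t^{\mathbb Z}$ fixes the sign of $u$. ∎

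We use the main theorem of [10] for the quiver with one loop; see also [14].

**Theorem 3.2** (Neguț, Sala, Schiffmann). *Over $\mathbb Q(q,t)$, with $q,t$ indeterminates, the ideal $\bigoplus_m\mathcal K_m$ is generated by $\mathcal K_2$ and $\mathcal K_3$.*

The shuffle kernel in [10] is $-\omega(z,w)/(qzw)$, which gives the same $\mathcal K_m$.

**Corollary 3.3.** *The conclusion of Theorem 3.2 holds under* (1.1).

*Proof.* Locally $\omega(ue^\zeta,u'e^{\zeta'})$ is a unit times $(\zeta-\zeta')^{\nu(u,u')}$. Here $\nu=-1$ if $u=u'$, $\nu=1$ if $u/u'\in\{q_1,q_2,q_3\}$, and $\nu=0$ otherwise.

Multiply each component $O_{\mathbf y}$ by the product of these units over $k<l$. This turns $\Upsilon$ into the map defined by the powers $(\zeta-\zeta')^\nu$ alone. It also matches the ideals generated by the kernels in degrees 2 and 3. Indeed, the units involving a variable outside a block of consecutive positions have a product that is symmetric in the block.

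So the assertion at $y$ depends only on the function $\nu$ on $y$. By (1.1), the same function occurs for some multiset when $q,t$ are algebraically independent complex numbers, and there Theorem 3.2 applies. ∎

Put $\delta_m=\prod_{k\ne l}(z_k-qz_l)$. Call an ordering *admissible* if no entry is $\alpha$ or $\beta$ times an earlier entry. Admissible orderings exist by (1.1). For such an ordering,
$$h_0=\frac1{|G|}\prod_{k<l}\frac{(z_k-z_l)(z_l-qz_k)}{(z_k-z_l/t)(z_k-tz_l/q)}$$
lies in $O_{\mathbf y}$. Whenever $hh_0\in O_{\mathbf y}$, we have
$$\Upsilon(hh_0)=\frac{\delta_m}{|G|}\sum_{w\in G}w(h).\tag{3.1}$$
In particular, $\delta_m\mathrm{Sym}_m\subset\mathcal S_m$.

For a partition $\lambda$ of $m$ with $\ell$ parts, let $\mathrm{sp}_\lambda$ specialize the variables to the strings $y_k,qy_k,\dots,q^{\lambda_k-1}y_k$ ($k\le\ell$). Let $G_\lambda$ be the group permuting the $y_k$ with equal $\lambda_k$. Let $\mathcal S^\lambda\subset\mathcal S_m$ be the common kernel of the $\mathrm{sp}_\mu$ with $\mu$ lexicographically larger than $\lambda$. The next lemma uses the specialization method of [2]; compare [3].

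**Lemma 3.4.** *There is a Laurent polynomial $\Delta_\lambda\ne0$ with the following properties.*

(a) *Let $\lambda'$ be the conjugate partition and $f_j\in\mathrm{Sym}_{\lambda'_j}$. Then $R=(f_1\delta_{\lambda'_1})*(f_2\delta_{\lambda'_2})*\cdots$ lies in $\mathcal S^\lambda$, and*
$$\mathrm{sp}_\lambda R=\Delta_\lambda\prod_jf_j(q^{j-1}y_1,\dots,q^{j-1}y_{\lambda'_j}).$$

(b) *$\mathrm{sp}_\lambda\mathcal S^\lambda=\Delta_\lambda\,\mathbb C[y_1^{\pm1},\dots,y_\ell^{\pm1}]^{G_\lambda}$, and this space is spanned by the elements in* (a).

*Proof.* A term of the shuffle product survives $\mathrm{sp}_\mu$ only if successive entries of each string go to strictly later factors. This forces $\mu\le\lambda$ in dominance order, and for $\mu=\lambda$ exactly one term survives. This proves (a).

It also shows that $\Delta_\lambda$ is a monomial times a quotient of products of linear forms $y_k-\mathrm{const}\cdot y_l$. Each pair of entries from different strings contributes a net number of two such forms. The net total is $\sum_{k<l}2\lambda_k\lambda_l$.

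Let $R\in\mathcal S^\lambda$ and specialize the first string. The result vanishes when a remaining variable equals $y_1/q$ or $q^{\lambda_1}y_1$, by the definition of $\mathcal S^\lambda$. It also vanishes at $\alpha q^iy_1$ and $\beta q^iy_1$ for $0\le i\le\lambda_1-2$, by the wheel conditions. These are $2\lambda_1$ distinct values.

Divide by the corresponding linear factors and repeat with the next string. The factors already removed do not vanish identically at the new specializations. Hence $\mathrm{sp}_\lambda R$ is divisible by a fixed product of $\sum_{k<l}2\lambda_k\lambda_l$ linear forms. This applies to $\Delta_\lambda$ itself, which must therefore equal that product up to a monomial. The quotient $\mathrm{sp}_\lambda R/\Delta_\lambda$ is $G_\lambda$-invariant.

Finally, the products of the $f_j$ in (a) span an algebra. It contains the power sums of each block of equal parts, so it contains all $G_\lambda$-invariants. ∎

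## 4 The double affine Hecke algebra of type $(C_n^\vee,C_n)$

Let $s_0$ be the substitution $x_1\mapsto q/x_1$, let $s_n$ be $x_n\mapsto x_n^{-1}$, and let $s_j$ exchange $x_j$ and $x_{j+1}$ for $0<j<n$. Put $t_0=-cd/q$, $t_n=-ab$, and $t_j=t$ otherwise. Put
$$C_0=\frac{(1-c/x_1)(1-d/x_1)}{1-q/x_1^2},\qquad C_j=\frac{1-tx_j/x_{j+1}}{1-x_j/x_{j+1}},\qquad C_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}.$$
The DAHA $\mathfrak H=\mathfrak H(a,b,c,d)$ is generated by $\mathbb C[x^{\pm1}]$ and $T_0,\dots,T_n$. Its relations are the braid relations of affine type $C_n$ and
$$(T_j-t_j)(T_j+1)=0,\qquad T_jf-s_j(f)T_j=(t_j-C_j)(f-s_j(f)).$$
For $n=1$ this is the algebra of [6].

We use the following standard facts [9, 11, 13].

- The elements $x^\mu T_w$, with $w$ in the affine Weyl group, form a basis.
- The operators $T_j=t_j+C_j(s_j-1)$ give a faithful representation on $\mathbb C[x^{\pm1}]$.
- In this representation $\sum_{w\in W}T_w=\sum_{w\in W}w\circ C^-$, where
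$$C^-=\prod_i\frac{(1-a/x_i)(1-b/x_i)}{1-x_i^{-2}}\prod_{i<j}\frac{(1-tx_j/x_i)(1-t/(x_ix_j))}{(1-x_j/x_i)(1-1/(x_ix_j))}.$$
The analogous formula holds for parabolic subgroups.

Assume in this section that
$$ab\,t^i\ne1\qquad(0\le i<n).\tag{4.1}$$
Then the Poincaré polynomials of $W$ and its parabolic subgroups do not vanish. So $\sum_{w\in W}T_w$ can be normalized to an idempotent $e$, which projects onto $\Lambda$. The *spherical subalgebra* $e\mathfrak He$ acts faithfully on $\Lambda$ by $W$-invariant $q$-difference operators.

**Theorem 4.1.** *Under* (4.1), $\rho(AW_n)=e\mathfrak He$.

*Proof.* The form
$$\frac{(py)^k\,t^n\kappa(y)\pi(ty)}{(1-qy^2)(1-ty^2)\pi(y)}\,\frac{dy}y$$
has residue $(t-1)u_i^kA_i$ at $y=x_i$ and residue $(t-1)\eta\epsilon^k\phi_\epsilon$ at $y=\epsilon/p$. Its residues at $0$, $\infty$ and $\pm t^{-1/2}$ lie in $\Lambda$, and they are constant for $k=0$. Hence
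$$\rho(E_k)\in\eta^{-1}\sum_iu_i^kA_i(\tau_i-1)+\Lambda.$$
The factors of $C^-$ containing $x_1$, multiplied by $C_0$, give $A_{-1}$. So $e\,x_1^{-k}(T_0-t_0)e$ is a nonzero multiple of $\sum_ix_i^kA_i(\tau_i-1)$. This proves $\rho(AW_n)\subset e\mathfrak He$.

For the converse, order partitions first by size and then lexicographically. The *leading coefficient* of an invariant operator is the coefficient of the largest $\tau^\lambda$ that occurs. In $q$-Pochhammer notation, put
$$A^\lambda=\prod_i\frac{(ax_i,bx_i,cx_i,dx_i;q)_{\lambda_i}}{(x_i^2;q)_{2\lambda_i}}\prod_{i<j}\frac{(tx_ix_j;q)_{\lambda_i+\lambda_j}(tx_i/x_j;q)_{\lambda_i-\lambda_j}}{(x_ix_j;q)_{\lambda_i+\lambda_j}(x_i/x_j;q)_{\lambda_i-\lambda_j}}.$$
Then $A^{\lambda+\mu}=A^\lambda\,\tau^\lambda(A^\mu)$.

Let $w_\lambda$ be the shortest element of $W\tau^\lambda W$, and let $W_\lambda$ be the stabilizer of $\lambda$. The symmetrizer $e_\lambda$ of $W_\lambda$ fixes $T_{w_\lambda}e$ from the left, and $e_\lambda fe_\lambda=e_\lambda(f)e_\lambda$. The basis theorem therefore gives
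$$e\mathfrak He=\sum_\lambda e\,\mathbb C[x^{\pm1}]^{W_\lambda}T_{w_\lambda}e.$$

The operator $T_{w_\lambda}$ is $w_\lambda$ times the product of the $C$-functions of its inversions, plus terms lower in Bruhat order. That product, multiplied by the factors of $C^-$ for the roots outside $W_\lambda$, is $A^\lambda(x^{-1})$. So for $f\in\mathbb C[x^{\pm1}]^{W_\lambda}$, the coefficient of $\tau^{-\lambda}$ in $efT_{w_\lambda}e$ is a nonzero constant times $fA^\lambda(x^{-1})$, and no larger partition occurs. Every leading coefficient in $e\mathfrak He$ thus lies in some $A^\lambda\mathbb C[x^{\pm1}]^{W_\lambda}$.

Now let $m\le n$ and $\Upsilon(h)=f\delta_m$. By Lemma 2.3, $\rho(E\langle h\rangle)$ has leading term
$$\eta^{-m}(-qt)^{m(m-1)/2}f(u_1,\dots,u_m)\,A^{(1^m)}\tau_1\cdots\tau_m.$$
Multiply such operators over the columns of $\lambda$, and take $\Lambda$-linear combinations. As at the end of the proof of Lemma 3.4, this produces every leading coefficient in $A^\lambda\mathbb C[x^{\pm1}]^{W_\lambda}$. Induction on $\lambda$ completes the proof. ∎

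## 5 Faithfulness of the basic representation

Let $F_m\subset AW_n$ be the span of the $E\langle h\rangle$ of degree at most $m$. Define the homomorphism $\theta_z\colon\Lambda\to\Lambda[z^{\pm1}]$ by
$$\theta_z(P_r)=P_r+(p^r-p^{-r})(z^r-z^{-r})\qquad(1\le r\le n).$$
By (2.2), $E_kf=E\langle z_1^k\theta_{z_1}(f)\rangle$ for $f\in\Lambda$. So the $F_m$ form an exhaustive algebra filtration.

Put $N_k=\theta_{z_1}\cdots\theta_{z_k}N$, which is symmetric in $z_1,\dots,z_k$. Let $\mathfrak T_m\subset\Lambda\otimes L_m$ be the ideal generated by the $N_{k-1}(\chi(z_k/p))$, $1\le k\le m$. Modulo $\pi(z/p)$ we may put $z=px_1$, and then $\theta_z$ becomes $\tau_1$. Iterating this gives, for $k\le m$,
$$N_k(\xi)\prod_{l\le k}\bigl(\xi-\chi(z_l/p)\bigr)\equiv N(\xi)\prod_{l\le k}\bigl(\xi-\chi(pz_l)\bigr)\pmod{\mathfrak T_m}.\tag{5.1}$$

**Lemma 5.1.** *If $h\in\mathfrak T_m+\Lambda\otimes\mathcal K_m$, then $E\langle h\rangle\in F_{m-1}$.*

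*Proof.* For $\mathfrak T_m$ this follows from (2.3), and for $\mathcal K_2$ from (2.4). For $(z_1z_2z_3)^k\sigma$ it follows from (2.5). Taking the commutator with $P_r$ multiplies $h\in L_3$ by $(p^r-p^{-r})D_r$. Now apply Lemma 3.1 and Corollary 3.3. ∎

Let $\Xi$ be the finite set of numbers of type $(i,j)$ with $i,j\ge0$ and $1\le i+j\le2n-1$. Put
$$\Omega=\prod_{u\in\Xi}\pi(u)\in\Lambda.$$
Let $\mathfrak J_m\subset\Lambda\otimes\mathrm{Sym}_m$ be generated by the coefficients of the remainder of $N(\xi)$ upon division by $\prod_{k\le m}(\xi-\chi(z_k/p))$.

**Lemma 5.2.** *After inverting $\Omega$, we have $\mathfrak J_m\delta_m\subset\Upsilon(\mathfrak T_m)$.*

*Proof.* Complete at a point $(x,y)$ with $\Omega(x)\ne0$. The rings $O$ and $O_{\mathbf y}$ now include $\Lambda$. Let $\mathfrak I$ be the ideal of all $h\in O$ for which $h\delta_m$ lies in the completion of $\Upsilon(\mathfrak T_m)$. By (3.1),
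$$O\cap\mathfrak T_mO_{\mathbf y}\subset\mathfrak I\qquad\text{for every admissible ordering }\mathbf y.\tag{5.2}$$
A *chain* is a sequence of entries of $y$, each equal to $\alpha$ or $\beta$ times its predecessor.

*Step 1: either $\mathfrak I=O$, or no chain of positive length leads from an entry $w$ to $w^{-1}$.*

Order $y$ so that no entry is $\alpha$, $\beta$ or $q$ times an earlier one. If $\mathfrak I\ne O$, then by (5.2) all generators of $\mathfrak T_m$ vanish at $(x,\mathbf y)$. At this point $N_k$ arises from $N_{k-1}$ by replacing a root $\chi(y_k/p)$ with $\chi(py_k)$.

The removed root can equal a previously added root only if $y_k=qy_l$ or $y_k=y_l^{-1}$ for some $l<k$. The first possibility is excluded by the ordering. So the first entry lying in a set $\{w,w^{-1}\}$ uses up one of the $n$ original roots. This entry is therefore $p$ times a coordinate of $x$, and $y$ has at most $2n$ distinct entries.

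Suppose a chain from $w$ to $w^{-1}$ has $i$ steps $\alpha$ and $j$ steps $\beta$, with $i+j\ge1$. Then $i+j\le2n-1$. The entry $w^{-1}$ has type $(i,j)$ and precedes $w$. In each case we find a coordinate of $x$ in $\Xi$.

- If $i,j\ge1$ and $(i,j)\ne(1,1)$, the coordinate $1/(pw)$ has type $(i-1,j-1)$.
- If $(i,j)=(1,1)$, then $n\ge2$. The middle entry or its inverse gives a coordinate of type $(0,-2)$ or $(-2,0)$, whose inverse lies in $\Xi$.
- If $j=0$, the chain is stable under inversion. For odd $i$, its middle pair gives a coordinate of type $(0,-1)$. For even $i$ we have $n\ge2$, and its middle entry gives a coordinate of type $(-1,-1)$. The inverses lie in $\Xi$. The case $i=0$ is symmetric.

This contradicts $\Omega(x)\ne0$.

*Step 2: in the absence of such chains, $\mathfrak J_m\subset\mathfrak I$.*

Over $O$, the polynomial $\prod_k(\xi-\chi(z_k/p))$ splits into comaximal factors according to the values $\chi(y_k/p)$. Let $B$ be the factor belonging to the entries equal to $w$ or $q/w$. We must show that $B$ divides $N$ modulo $\mathfrak I$. Note that $\chi(py_l)=\chi(w/p)$ only if $y_l=w/q$ or $y_l=w^{-1}$.

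Let $Y$ be the multiset of entries reachable by chains from the entries equal to $w$ or $q/w$, these included. Choose an admissible ordering that begins with $Y$.

First suppose that neither $w$ nor $q/w$ is $\pm1$. By Step 1 and (1.1), $Y$ contains neither $w/q$ nor $w^{-1}$. Take $k=|Y|$ in (5.1), which holds modulo $\mathfrak I$ by (5.2). Then $B$ divides the left side and is comaximal with the product on the right. So $B$ divides $N$.

Otherwise we may assume $w=\epsilon$. Place the copies of $\epsilon$ at the end of $Y$, in positions $k+1,\dots,k+r$. The first $k$ entries differ from $\epsilon$ and $\epsilon/q$. Write $\chi_l=\chi(z_l/p)$. In these $r$ positions, $\chi_l-\chi_{l'}$ is a unit times $z_l-z_{l'}$.

Apply (3.1) to
$$h=\chi_{k+1}^{\,i}\,N_k(\chi_{k+1})\Big/\prod_{l=k+2}^{k+r}(\chi_{k+1}-\chi_l)\qquad(i\ge0).$$
Since $hh_0\in\mathfrak T_mO_{\mathbf y}$, the symmetrizations of these elements lie in $\mathfrak I$. By Lagrange interpolation, $\prod_{l=k+1}^{k+r}(\xi-\chi_l)$ divides $N_k$ modulo $\mathfrak I$. So $B$ again divides the left side of (5.1), and we conclude as before. ∎

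**Theorem 5.3.** *For all nonzero $a,b,c,d$, the kernel of $\rho$ consists of the elements annihilated on the left by a power of $\Omega$.*

*Proof.* Such elements clearly lie in the kernel. Conversely, let $U\in E\langle h\rangle+F_{m-1}$ lie in the kernel, with $h\in\Lambda\otimes L_m$. By Lemma 2.3, $R=\Upsilon(h)$ has the following property:

$(*)$ for every partition $\lambda$ of $m$ with at most $n$ parts, $\mathrm{sp}_\lambda R$ vanishes at $y_k=px_k$.

By Lemmas 5.1 and 2.3, all elements of $\Upsilon(\mathfrak T_m)$ satisfy $(*)$. We show that, after inverting $\Omega$, they are the only elements of $\Lambda\otimes\mathcal S_m$ that do.

Suppose that $R$ satisfies $(*)$ and lies in $\Lambda[\Omega^{-1}]\otimes\mathcal S^\lambda$, where $\lambda$ has $\ell$ parts. By Lemma 3.4, $\mathrm{sp}_\lambda R=\Delta_\lambda f$ with $f$ invariant under $G_\lambda$.

If $\ell>n$, then $\mathfrak J_\ell$ is the unit ideal. If $\ell\le n$, the quotient of $\Lambda[y_1^{\pm1},\dots,y_\ell^{\pm1}]$ by $\mathfrak J_\ell$ is obtained from $\mathbb C[y^{\pm1}]$ by freely adjoining the coefficients of the monic polynomial $N/\prod_k(\xi-\chi(y_k/p))$. This quotient embeds in $\mathbb C[x^{\pm1}]$ through $y_k=px_k$. In both cases $f$ lies in the ideal generated by $\mathfrak J_\ell$, by $(*)$.

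Average over $G_\lambda$ and use Lemma 3.4. Then $\mathrm{sp}_\lambda R$ is the specialization of a sum of products $(f_1\delta_\ell)*(f_2\delta_{\lambda'_2})*\cdots$ with $f_1\in\mathfrak J_\ell[\Omega^{-1}]$. By Lemma 5.2, this sum lies in $\Upsilon(\mathfrak T_m)[\Omega^{-1}]$. Subtract it and continue with the next smaller partition. The process ends with zero, since $\mathrm{sp}_{(1^m)}$ is injective.

Thus $\Omega^sh\in\mathfrak T_m+\Lambda\otimes\mathcal K_m$ for some $s$. By Lemma 5.1, $\Omega^sU\in F_{m-1}$. Since $\rho$ is injective on $F_0=\Lambda$, induction on $m$ finishes the proof. ∎

The *support* of a left $AW_n$-module is the set of points of $\operatorname{Spec}\Lambda$ at which the $\Lambda$-annihilator of some vector vanishes.

**Lemma 5.4.** *Let $x$ lie in the support of a module $V$. Let $u$ be a coordinate of $x$ such that $\alpha u,\beta u,qu$ are not coordinates and $\kappa(u)\kappa(1/(qu))\ne0$. Replace one pair $u^{\pm1}$ by $(qu)^{\pm1}$. The resulting point $x'$ lies in the support of $V$.*

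*Proof.* Put $z_0=pu$. Then $z_0^2\ne1$, since $qu\ne u^{-1}$. By (2.1), the specialization of $\Psi$ at $x$ has a pole at $z_0$.

Choose $v\in V$ whose annihilator vanishes at $x$, and suppose that $x'$ is not in the support. By (2.3), $F_1v$ is a finitely generated $\Lambda$-module. So it is killed by some $f\in\Lambda$ with $f(x')\ne0$. For a constant $\nu$, put
$$r(z)=\theta_z(f)+\nu(z^2-1)\pi(z/p).$$
Then $E\langle r(z_1)h\rangle v=0$ for all $h\in\Lambda\otimes L_2$. For the first summand this holds because $E_kfE_lv=0$. For the second it follows from (2.3).

At $x$ we have $r(z_0)=f(x')\ne0$. Since $\pi(qu)\ne0$, we can choose $\nu$ so that also $r(z_0^{-1})\ne0$. Apply (2.6) to $r(z_1)r(z_2)(z_1^k+z_2^k)$. For large $k$, it shows that the coefficient of $z^k$ in $\Psi(z)r(z)r(z^{-1})$ kills $v$, and hence vanishes at $x$. So at $x$ this function is a Laurent polynomial, contradicting its pole at $z_0$. ∎

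**Theorem 5.5.** *Under* (1.2), *the basic representation of $AW_n$ is faithful.*

*Proof.* Suppose $\ker\rho\ne0$, and regard it as a left module. Its support is nonempty. By Theorem 5.3, every point of the support has a coordinate in $\Xi$.

Give a number of type $(i,j)$ with $i,j\ge0$ the height $\min(i+j,6n)$, and give all other numbers height $0$. Choose a point $x$ of the support for which the sum of the heights of the coordinates is maximal.

Start from a coordinate in $\Xi$ and multiply by $\alpha$, $\beta$ or $q$ for as long as some choice gives another coordinate. At most $n$ coordinates have positive height, so this stops after at most $n-1$ steps. We arrive at a coordinate $u$ of type $(i,j)$ with $i,j\ge0$ and $1\le i+j\le6n-5$, such that $\alpha u,\beta u,qu$ are not coordinates.

The number $pu$ has type $(i+1,j+1)$, so (1.2) gives $\kappa(u)\kappa(1/(qu))\ne0$. Lemma 5.4 now yields a point of the support with a larger sum of heights, a contradiction. ∎

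## 6 The embedding of a central extension of $AW_n$ in $\mathfrak H$

**Definition 6.1.** $\widetilde{AW}_n$ is generated by $\Lambda$, the $E_k$, and a central element $T$ with $(T+ab)(T+1)=0$. Its other relations are (2.2)–(2.5), with $\kappa(y)$ replaced everywhere by
$$(1+Ty/a)(1+Ty/b)(1-cy)(1-dy).$$

Let $e^-$ be the idempotent of the finite Hecke algebra for the character $T_n\mapsto-1$, $T_j\mapsto t$ ($0<j<n$), when it exists.

**Theorem 6.2.** *Let $n\ge1$ and assume* (1.1), (1.2) *and* (4.1).

(a) *The basic representation gives an isomorphism $AW_n\cong e\mathfrak He$. Thus* (2.2)–(2.5) *are a complete set of relations for the spherical DAHA of type $(C_n^\vee,C_n)$.*

(b) *Suppose that* (1.2) *and* (4.1) *also hold for $(a^{-1},b^{-1},c,d)$. Then $\widetilde{AW}_n$ embeds in the centralizer of $T_1,\dots,T_n$ in $\mathfrak H$, with image $e\mathfrak He\oplus e^-\mathfrak He^-$. The embedding sends*
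$$1\mapsto e+e^-,\qquad P_r\mapsto P_r(e+e^-),\qquad T\mapsto T_n(e+e^-).$$

*Proof.* Part (a) combines Theorems 4.1 and 5.5.

For (b), note that $ab\ne1$. The two eigenvalues of $T$ give
$$\widetilde{AW}_n\cong AW_n(a,b,c,d)\times AW_n(a^{-1},b^{-1},c,d).$$
By the relations in Section 4, there is an isomorphism $\mathfrak H(a^{-1},b^{-1},c,d)\to\mathfrak H(a,b,c,d)$ that sends $T_n$ to $T_n/(ab)$ and fixes the other generators. It maps the symmetrizer to $e^-$. Apply (a) to both factors. The image commutes with $T_1,\dots,T_n$, since each of these acts by a scalar on either side of $e$ and of $e^-$. ∎

**Remark 6.3.** For $n=1$, neither $\mathfrak H$ nor the image of $\rho$ depends on $t$. Condition (1.2) then involves only the types $(1,2)$ and $(2,1)$. So for any nonzero $a,b,c,d$, and any $q$ that is not a root of unity, we can choose $t$ satisfying (1.1) and (1.2) for both sets of parameters.

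Relations (2.2) and (2.3) express all $E_k$ through $E_0$ and $P_1$. Under the hypotheses of [6], it follows that $AW_1\cong AW(3,Q_0)$. Moreover $e+e^-=1$, so the image in Theorem 6.2(b) is the whole centralizer of $T_1$. For $ab\ne1$ this recovers the embedding of [6, Corollary 6.3] and its description in [7].

It is natural to ask whether (1.2) can be dropped. It cannot, in any rank.

**Proposition 6.4.** *Let $I,J\ge1$ with $IJ=2n$, and let $a/p$ have type $(I,J)$. For $(b,c,d)$ outside a countable union of hypersurfaces, $\rho$ is not faithful.*

*Proof.* We show that $AW_n$ has a one-dimensional representation, while $e\mathfrak He$ has none.

Put $z_0=a/p$. The $2n$ numbers $(a/q)\alpha^{-i}\beta^{-j}$, with $0\le i<I$ and $0\le j<J$, are permuted by inversion without fixed points. So they are the coordinates of a point $x$. At $x$, the quotient of $\pi$'s in (2.1) telescopes to a constant times
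$$\frac{(1-\alpha^Iz/z_0)(1-\beta^Jz/z_0)}{(1-z/z_0)(1-zz_0)}.$$
The factors containing $a$ in (2.1) cancel this denominator. Thus $\Psi$ has at most simple poles at $\pm1$, and no other poles on $\mathbb C^*$.

Let $\Lambda$ act through $x$ and put $E_k=\sum_\epsilon\epsilon^k\lambda_\epsilon$, where $2g(\epsilon,\epsilon)\lambda_\epsilon^2=\operatorname{Res}_\epsilon\Psi\,dz/z$. If $\pi(\epsilon/p)\ne0$, choose the root $\lambda_\epsilon=\phi_\epsilon(x)$. If $\pi(\epsilon/p)=0$, then also $\pi(\epsilon t/p)=0$, and either root may be used. Then (2.3) holds, (2.4) follows from the residue theorem, and (2.2) and (2.5) are clear.

Sahi's duality [13] makes $e\mathfrak He$ anti-isomorphic to the spherical subalgebra with parameters
$$(\tilde a_1,\tilde a_2,\tilde a_3,\tilde a_4)=(s,\,ab/s,\,ac/s,\,ad/s),\qquad s^2=abcd/q.$$
By Theorem 4.1, a one-dimensional representation of $e\mathfrak He$ would give one of $AW_n(\tilde a_1,\dots,\tilde a_4)$. In it, (2.2) gives $E_{k+1}=E_{k-1}$. Then (2.4) shows that $(z-z^{-1})\Psi(z)$ is a Laurent polynomial.

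Starting from any coordinate, multiply by $\alpha,\beta,q$ within the set of coordinates as long as possible, reaching $u'$. Likewise divide as long as possible, reaching $u''$. The quotient of $\pi$'s has poles at the distinct points $pu'$ and $u''/p$, whose ratio lies in $q^{\mathbb Z}t^{\mathbb Z}$. Both points must be among the $(\tilde a_k/p)^{\pm1}$.

Hence some $\tilde a_k\tilde a_l$, or some $\tilde a_k/\tilde a_l$ with $k\ne l$, lies in $q^{\mathbb Z}t^{\mathbb Z}$. Each of these is a monomial involving at least one of $b,c,d$. So this happens only on countably many hypersurfaces. ∎

**Remark 6.5.** For $n=1$, every type excluded by (1.2) occurs in Proposition 6.4. For $n\ge2$ we have not determined the exact exceptional set, although Theorem 5.3 describes the kernel for all $a,b,c,d$. For $n\ge2$ we also leave open the case of multiplicatively dependent $q,t$, and a presentation of the blocks of the centralizer that belong to higher-dimensional representations of the finite Hecke algebra.
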